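\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global existence for the critical wave equation with time dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhou and Lai that the equation
\[
\partial_{tt}\phi-\partial_i\big(g^{ij}(t,x)\partial_j\phi\big)+\phi^5=0
\quad\text{in }\R_t\times\R^3_x,
\]
with smooth uniformly elliptic coefficients, has a global smooth solution for all smooth compactly supported data. The main step is to exclude concentration of the $L^6$ norm. For this we use the Euclidean virial identity, cut off slightly outside the light cone, where the energy tends to zero. The argument needs no optical function, null frame, curvature comparison or flux estimate. The linear Strichartz inequality then gives global existence.

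\medskip\noindent{\bf Keywords:} critical wave equation, time dependent coefficients, non-concentration, virial identity.
\end{abstract}

\section{Introduction}

This note is concerned with real solutions of the Cauchy problem
\begin{equation}\label{eq:cp}
\left\{
\begin{aligned}
&P\phi+\phi^5=0,\qquad P=\partial_{tt}-\partial_i\big(g^{ij}(t,x)\partial_j\,\cdot\,\big),\\
&\phi(t_0,\cdot)=f_1\in C_0^\infty(\R^3),\qquad \phi_t(t_0,\cdot)=f_2\in C_0^\infty(\R^3).
\end{aligned}
\right.
\end{equation}
The real symmetric matrix $g=(g^{ij})$ is smooth on $\R\times\R^3$, and there is $\lambda\in(0,1]$ such that
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le g^{ij}(t,x)\xi_i\xi_j\le\lambda^{-1}|\xi|^2
\qquad\text{for all }t,\ x,\ \xi .
\end{equation}

We first recall the history of the problem. For $g^{ij}=\delta^{ij}$, global regularity was proved by Rauch \cite{Rauch} for small energy, by Struwe \cite{Struwe} for radial data, and by Grillakis \cite{Grillakis} in general. Shatah and Struwe \cite{SS} gave the proof that is now standard, which combines a Morawetz identity on the light cone with Strichartz estimates. In 2003 Ibrahim and Majdoub \cite{IM} treated coefficients depending on $x$ alone, by working in geodesic cones. In 2010 Zhou and Lai \cite{ZL} allowed dependence on $t$ and obtained the following result.

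\begin{theorem}\label{thm:main}
The Cauchy problem \eqref{eq:cp} has exactly one solution $\phi\in C^\infty(\R\times\R^3)$.
\end{theorem}

Our purpose is to give a simpler proof. We place a hypothetical singularity at time $0$ and approach it through positive times. The heart of the matter is the next statement, in which $B(x_0,\delta)$ is a Euclidean ball.

\begin{lemma}[Non-concentration]\label{lem:nc}
Let $\phi\in C^\infty((0,T]\times\R^3)$ solve $P\phi+\phi^5=0$ and vanish for $x$ outside a fixed compact set. Then, for every $x_0\in\R^3$,
\[
\lim_{\delta\to0}\ \limsup_{t\to0}\int_{B(x_0,\delta)}\phi^6(t,x)\dx=0 .
\]
\end{lemma}

The proofs in \cite{SS,IM,ZL} integrate a Morawetz identity over the exact characteristic cone. The flux through its mantle controls only tangential derivatives, so the multiplier has to be tangent to the mantle. In \cite{ZL} such a multiplier is built from an optical function and a null frame, and the frame coefficients are estimated by comparison with conformally rescaled space forms.

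We stay away from the mantle. Suppose $x_0=0$ and $g^{ij}(0,0)=\delta^{ij}$. For any $1<b<a$, the energy in the shell $bt\le|x|\le at$ tends to zero, and it controls \emph{all} first derivatives. We can therefore cut off the Euclidean multiplier $x\cdot\nabla\phi+\phi$ in this shell and obtain a virial functional $V(t)$ with negligible errors. If $m$ is the energy that concentrates at the origin, then $V(t)\ge mt-o(t)$. On the other hand, $V(t)$ is at most $at$ times the \emph{quadratic} part of the local energy, up to $o(t)$. Letting $a\to1$ leaves no room for potential energy. Only one derivative of $g$ enters this argument.

Several ingredients have constant coefficient precedents. The decay of energy just outside the light cone appears in Tao's book \cite[\S5.1]{Tao}; see also Duyckaerts, Kenig and Merle \cite[\S3]{DKM}. Truncated virial identities are used for the focusing equation by Kenig and Merle \cite{KM}. Our identity \eqref{eq:square} is a form of the completion of the square in \cite{SS,BS}, and Section~\ref{sec:global} is a version of the bootstrap of \cite{SS}. For variable coefficients, the closest work we know is that of Looi and Tohaneanu \cite{LT}. They use the Minkowski multiplier to prove $L^6$ decay as $t\to\infty$ for small, asymptotically flat perturbations, estimating the boundary terms on a cone selected by means of local energy decay. For global existence they rely on \cite{IM,ZL}. What we add is the observation that exterior decay makes all boundary estimates unnecessary, and the geometry with them.

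Apart from the textbook linear theory recalled in Section~\ref{sec:global}, we quote one result. It is the linear estimate on which \cite{ZL} also relies; see Smith \cite{Smith}, and also \cite{MSS,Tataru}.

\begin{theorem}[Strichartz inequality]\label{thm:str}
Let $I$ be a compact interval. Assume \eqref{eq:ell}, and that all derivatives of $g$ are bounded on $I\times\R^3$. There is $C=C(I,g)$ such that, for all $[s,\tau]\subset I$ and all smooth $v$ with compact support in $[s,\tau]\times\R^3$,
\[
\|v\|_{L^4([s,\tau];L^{12})}\le C\big(\|v(\tau)\|_{H^1}+\|v_t(\tau)\|_{L^2}+\|Pv\|_{L^1([s,\tau];L^2)}\big).
\]
\end{theorem}

Section~\ref{sec:energy} locates the concentrating energy, Section~\ref{sec:nc} proves Lemma~\ref{lem:nc}, and Section~\ref{sec:global} deduces Theorem~\ref{thm:main}. Repeated indices are summed from $1$ to $3$, $\phi_i=\partial_i\phi$, $\nabla$ is the Euclidean gradient in $x$, and $B_r=B(0,r)$. Constants $C$ may vary from line to line and never depend on $t$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $t\to0$.

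\section{Energy near the vertex}\label{sec:energy}

In this section and the next, $\phi$ is as in Lemma~\ref{lem:nc}. Put
\[
q=g^{ij}\phi_i\phi_j,\qquad e=\tfrac12(\phi_t^2+q)+\tfrac16\phi^6 .
\]
Multiplying the equation by $\phi_t$ gives
\begin{equation}\label{eq:en}
\partial_te=\partial_i\big(\phi_t\,g^{ij}\phi_j\big)+\tfrac12(\partial_tg^{ij})\phi_i\phi_j .
\end{equation}
The last term is at most $Ce$ in absolute value. We integrate in $x$ and apply Gronwall's inequality to obtain
\begin{equation}\label{eq:bound}
\int_{\R^3}e(t,x)\dx\le C,\qquad 0<t\le T .
\end{equation}

Now fix $x_0$. The affine substitution $x=x_0+g(0,x_0)^{1/2}x'$ preserves the form of the equation and does not affect the conclusion of Lemma~\ref{lem:nc}. So until the end of Section~\ref{sec:nc} we assume
\begin{equation}\label{eq:norm}
x_0=0,\qquad g^{ij}(0,0)=\delta^{ij}.
\end{equation}
Define
\[
m(\delta)=\limsup_{t\to0}\int_{B_\delta}e(t,x)\dx,\qquad
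m=\inf_{\delta>0}m(\delta)=\lim_{\delta\to0}m(\delta).
\]
Every cone wider than the light cone carries exactly this amount of energy to the origin.

\begin{lemma}\label{lem:cone}
For every $a>1$,
\begin{equation}\label{eq:cone}
\lim_{t\to0}\int_{B_{at}}e(t,x)\dx=m .
\end{equation}
Moreover, if $1<b<a$ and $A_t=\{bt\le|x|\le at\}$, then
\begin{equation}\label{eq:shell}
\lim_{t\to0}\int_{A_t}\big(e+t^{-2}\phi^2\big)\dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $B_{at}\subset B_\delta$ for small $t$, the upper limit in \eqref{eq:cone} is at most $m$. For the lower limit, fix $b\in(1,a)$. By \eqref{eq:norm}, if $t$ is small then $g^{ij}\xi_i\xi_j\le b^2|\xi|^2$ on $[0,t]\times\overline{B_{at}}$. There, for any unit vector $\nu$,
\[
|\phi_t\,g^{ij}\phi_j\nu_i|\le b\,|\phi_t|\,q^{1/2}\le be .
\]
Let $r(s)=(a-b)t+bs$ for $0<s\le t$. By \eqref{eq:en} and \eqref{eq:bound},
\[
\frac{\mathrm{d}}{\mathrm{d}s}\int_{B_{r(s)}}e(s,x)\dx
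\ge\int_{\partial B_{r(s)}}\big(be+\phi_t\,g^{ij}\phi_j\nu_i\big)\,\mathrm{d}\sigma-C\ge-C,
\]
where $\nu=x/|x|$. As $r(s)\ge(a-b)t$ and $r(t)=at$, this gives
\[
\int_{B_{(a-b)t}}e(s,x)\dx\le\int_{B_{at}}e(t,x)\dx+Ct .
\]
Keep $t$ fixed and let $s\to0$. The upper limit of the left side is $m((a-b)t)\ge m$, and \eqref{eq:cone} follows.

Subtracting \eqref{eq:cone} for $b$ from \eqref{eq:cone} for $a$ gives $\int_{A_t}e\dx\to0$. By H\"older's inequality, $t^{-2}\int_{A_t}\phi^2\dx\le C(\int_{A_t}\phi^6\dx)^{1/3}\to0$. This proves \eqref{eq:shell}.
\end{proof}

\section{Non-concentration of the potential energy}\label{sec:nc}

Set $Z=x\cdot\nabla\phi+\phi$. We need two pointwise identities.

\begin{lemma}\label{lem:id}
With $J^i=Zg^{ij}\phi_j+x^i\big(\frac12\phi_t^2-\frac12q-\frac16\phi^6\big)$, we have
\begin{align}
\partial_t(\phi_tZ)&=\dv J-e-\tfrac13\phi^6+\tfrac12(x\cdot\nabla g^{ij})\phi_i\phi_j,\label{eq:virial}\\
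Z^2&=(x\cdot\nabla\phi)^2+\dv(x\phi^2)-2\phi^2 .\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
Both follow from $x\cdot\nabla h=\dv(xh)-3h$. For \eqref{eq:square}, expand the square and take $h=\phi^2$. For \eqref{eq:virial}, use $\partial_iZ=x\cdot\nabla\phi_i+2\phi_i$ and take $h=\phi_t^2,\ q,\ \phi^6$ in turn:
\begin{align*}
\phi_t\,\partial_tZ&=\dv\big(\tfrac12x\phi_t^2\big)-\tfrac12\phi_t^2,\\
Z\,\partial_i(g^{ij}\phi_j)&=\partial_i\big(Zg^{ij}\phi_j-\tfrac12x^iq\big)-\tfrac12q+\tfrac12(x\cdot\nabla g^{ij})\phi_i\phi_j,\\
-Z\phi^5&=-\dv\big(\tfrac16x\phi^6\big)-\tfrac12\phi^6 .
\end{align*}
By the equation, the left sides add up to $\partial_t(\phi_tZ)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nc}]
Fix $1<b<a$ and $\chi_0\in C_0^\infty(B_a)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_b$. Constants in this proof may depend on these choices. Let
\[
\chi(t,x)=\chi_0(x/t),\qquad V(t)=-\int\chi\,\phi_tZ\dx .
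\]
The derivatives $\partial_t\chi$ and $\nabla\chi$ are supported in $A_t$ and bounded by $C/t$.

We first bound $V$ from above. By \eqref{eq:square} and an integration by parts,
\[
\int\chi Z^2\dx\le a^2t^2\int\chi|\nabla\phi|^2\dx+C\int_{A_t}\phi^2\dx
=a^2t^2\int\chi q\dx+o(t^2).
\]
The last step uses \eqref{eq:shell}, \eqref{eq:bound}, and $g^{ij}-\delta^{ij}=O(t)$ on $B_{at}$. Hence
\begin{equation}\label{eq:upper}
|V(t)|\le\frac{at}{2}\int\chi\phi_t^2\dx+\frac1{2at}\int\chi Z^2\dx
\le at\int_{B_{at}}\tfrac12(\phi_t^2+q)\dx+o(t).
\end{equation}
In particular, $V(t)\to0$ as $t\to0$.

Next we bound $V$ from below. By \eqref{eq:virial},
\begin{align*}
V'(t)={}&\int\chi\big(e+\tfrac13\phi^6\big)\dx-\frac12\int\chi\,(x\cdot\nabla g^{ij})\phi_i\phi_j\dx\\
&+\int_{A_t}\big(J\cdot\nabla\chi-\phi_tZ\,\partial_t\chi\big)\dx .
\end{align*}
The first integral is at least $\int_{B_{bt}}e\dx=m+o(1)$, by \eqref{eq:cone}. The second is $O(t)$, by \eqref{eq:bound}. The third is $o(1)$, by \eqref{eq:shell}, because $|J|+|\phi_tZ|\le Ct(e+t^{-2}\phi^2)$ on $A_t$. Thus $V'(t)\ge m-o(1)$, and integrating from $0$ we find
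\begin{equation}\label{eq:lower}
V(t)\ge mt-o(t).
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower}, we see that for every $\delta>0$
\[
\liminf_{t\to0}\int_{B_\delta}\tfrac12(\phi_t^2+q)\dx\ge\frac ma .
\]
Since $\frac16\phi^6=e-\frac12(\phi_t^2+q)$, it follows that
\[
\limsup_{t\to0}\int_{B_\delta}\tfrac16\phi^6\dx\le m(\delta)-\frac ma .
\]
Let $a\to1$ and then $\delta\to0$.
\end{proof}

\section{Global existence}\label{sec:global}

Write $\|v[t]\|_k=\|v(t)\|_{H^{k+1}}+\|v_t(t)\|_{H^k}$. We recall two standard facts about linear wave equations; see for example \cite[Chapter~I]{Sogge}.
\begin{itemize}
\item[(i)] Smooth solutions of $Pv+Wv=0$, with $W$ smooth, propagate with speed at most $\lambda^{-1/2}$.
\item[(ii)] Suppose all derivatives of $g$ are bounded on $I\times\R^3$, with $I$ a compact interval. For each integer $k\ge0$, the Cauchy problem for $Pv=F\in L^1(I;H^k)$ is well posed in $H^{k+1}\times H^k$, and
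\begin{equation}\label{eq:lin}
\|v[s]\|_k\le C_k\Big(\|v[\tau]\|_k+\Big|\int_s^\tau\|F(t)\|_{H^k}\dt\Big|\Big),\qquad s,\tau\in I .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: local theory.} Uniqueness follows by applying (i) to the difference of two solutions. It therefore suffices to construct a solution on an arbitrary compact interval $I\ni t_0$. By (i) with $W=\phi^4$, any solution on a subinterval containing $t_0$ vanishes for $x$ outside a closed ball $K$, which depends only on $I$, $\lambda$ and the data. We may thus replace $g^{ij}$ by $\zeta g^{ij}+(1-\zeta)\delta^{ij}$, where $\zeta\in C_0^\infty(\R^3)$, $0\le\zeta\le1$, and $\zeta=1$ near $K$. This preserves \eqref{eq:ell} and makes (ii) and Theorem~\ref{thm:str} available.

Since $H^2(\R^3)$ is an algebra, (ii) and the contraction principle give a solution in $H^2\times H^1$, for a time that depends only on the size of the data in that space. The solution is smooth: for $k\ge2$, if $\phi\in C_tH^k$ then $\phi^5\in C_tH^k$, so $\phi\in C_tH^{k+1}$ by (ii), and time derivatives are recovered from the equation.

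Suppose the solution does not extend to all of $I$. After translating and possibly reversing time, it is defined on $(0,T]$ with $T=t_0$, and
\begin{equation}\label{eq:blow}
\sup_{0<t\le T}\|\phi[t]\|_1=\infty .
\end{equation}

\emph{Step 2: uniform smallness on small balls.} Let $\varepsilon>0$. By Lemma~\ref{lem:nc} and compactness, $K$ is covered by finitely many balls $B(x_l,r_l)$ such that $\|\phi(t)\|_{L^6(B(x_l,2r_l))}\le\varepsilon$ for small $t$. Choose $0<\delta\le1$ with $4\delta\le\min_lr_l$. A ball of radius $2\delta$ either misses $K$ or lies in some $B(x_l,2r_l)$. Hence there is $0<\tau\le\min(\delta,T)$ such that
\begin{equation}\label{eq:small}
\|\phi(t)\|_{L^6(B(y,2\delta))}\le\varepsilon\qquad\text{for all }y\in\R^3,\ 0<t\le\tau .
\end{equation}

\emph{Step 3: a space-time bound.} For $0<s\le\tau$ let
\[
X(s)=\sup_{y\in\R^3}\int_s^\tau\|\phi(t)\|^4_{L^{12}(B(y,\delta))}\dt .
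\]
Then $X(\tau)=0$, and $X$ is continuous on $(0,\tau]$ because $\phi$ is bounded on each $[s,\tau]\times\R^3$. The constants in this step are independent of $\varepsilon,\delta,\tau,s$ and $y$.

Fix $\psi_0\in C_0^\infty(B_2)$ with $\psi_0=1$ on $B_1$, and put $\psi(x)=\psi_0((x-y)/\delta)$. Then
\[
P(\psi\phi)=-\psi\phi^5-2g^{ij}\psi_i\phi_j-\phi\,\partial_i(g^{ij}\psi_j).
\]
By \eqref{eq:bound} and H\"older's inequality, $\|\phi(t)\|_{L^2(B(y,2\delta))}\le C\delta$. Together with \eqref{eq:bound} and \eqref{eq:small}, this yields
\[
\|(\psi\phi)[\tau]\|_0\le C,\qquad
\|P(\psi\phi)(t)\|_{L^2}\le C\varepsilon\,\|\phi(t)\|^4_{L^{12}(B(y,2\delta))}+C\delta^{-1}
\]
for $0<t\le\tau$. Recall that $\tau\le\delta$, and note that $B(y,2\delta)$ is covered by a fixed number of balls of radius $\delta$. Applying Theorem~\ref{thm:str} to $\psi\phi$ and taking the supremum over $y$, we get
\[
X(s)^{1/4}\le C_0\big(1+\varepsilon X(s)\big).
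\]
Choose $\varepsilon<(2C_0)^{-4}$. Then $X$ cannot take the value $(2C_0)^4$, so by continuity it stays below this value on $(0,\tau]$. Covering $K$ by finitely many balls of radius $\delta$, we conclude that
\begin{equation}\label{eq:L4}
\int_0^\tau\|\phi(t)\|_{L^{12}(\R^3)}^4\dt<\infty .
\end{equation}

\emph{Step 4: conclusion.} The H\"older and Sobolev inequalities give
\[
\|\phi^5\|_{H^1}\le C\|\phi\|_{L^{12}}^4\big(\|\phi\|_{L^6}+\|\nabla\phi\|_{L^6}\big)\le C\|\phi\|_{L^{12}}^4\|\phi\|_{H^2}.
\]
By \eqref{eq:lin} with $k=1$ and Gronwall's inequality,
\[
\|\phi[s]\|_1\le C\|\phi[\tau]\|_1\exp\Big(C\int_s^\tau\|\phi(t)\|_{L^{12}}^4\dt\Big),\qquad 0<s\le\tau .
\]
In view of \eqref{eq:L4}, this contradicts \eqref{eq:blow}.
\end{proof}

\end{document}
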